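\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textheight=630pt,textwidth=400pt]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\ray}{\mathrm{ray}}
\DeclareMathOperator{\dv}{div}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[A Short Proof of Long-Time Existence in 2D]
{A Short Proof of Long-Time Existence for Quasilinear Wave Equations
Outside a Star-shaped Obstacle in $2\mathbf D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that solutions of quadratic quasilinear wave equations
outside a star-shaped planar obstacle, with Dirichlet condition and data of
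size $\e$, exist for time $A\e^{-2}$. This contains the theorem of Lai, Ren
and Xu, in which the lifespan satisfies $\e^2T_\e\ln^3T_\e=A$, and removes its
logarithmic loss. The main point is that the uncontrolled boundary terms in the
energies of the scaling and rotation derivatives of the solution cancel when
the two energies are added. The only other weighted energy needed is that of
Morawetz, for the flat wave operator and the undifferentiated solution.
\end{abstract}

\maketitle

\section{Introduction}

We write $x_0=t$, $x=(x_1,x_2)$, $r=|x|$, $x^\perp=(-x_2,x_1)$ and
$\partial=(\partial_0,\partial_1,\partial_2)=(\partial_t,\nabla)$.
Repeated Greek indices run over $0,1,2$ and repeated Latin indices over $1,2$.
The scaling and rotation fields are
\[
S=t\partial_t+x\cdot\nabla,\qquad \Omega=x^\perp\cdot\nabla .
\]
The obstacle $\K\subset\R^2$ is the closure of a bounded domain with smooth
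boundary, and it is star-shaped with respect to the origin. Put
$\X=\R^2\setminus\K$, and let $n$ be the unit normal pointing out of $\K$.
Then $x\cdot n\geq0$ on $\partial\K$, and each ray from the origin meets $\X$
in a half-line $\{r\omega:r>\rho(\omega)\}$. We abbreviate
$\|\cdot\|=\|\cdot\|_{L^2(\X)}$ and $H^m=H^m(\X)$.

Our subject is the problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\Box u=Q(\partial u,\partial^2u),\qquad t>t_0,\ x\in\X,\\
&u|_{\partial\K}=0,\\
&u(t_0,\cdot)=\e f,\qquad \partial_tu(t_0,\cdot)=\e g,
\end{aligned}
\right.
\end{equation}
where $\Box=\partial_t^2-\Delta$ and
\[
Q(\partial u,\partial^2u)=B(\partial u)
+B^{\alpha\beta}_\gamma\partial_\gamma u\,\partial_\alpha\partial_\beta u .
\]
Here $B$ is any real quadratic form and the
$B^{\alpha\beta}_\gamma=B^{\beta\alpha}_\gamma$ are any real constants.

Without an obstacle, Klainerman's vector field method \cite{Kl} gives a
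lifespan of order at least $\e^{-2}$; see \cite[Chapter 6]{Ho}. In three
dimensions, Keel, Smith and Sogge \cite{KSS02,KSS04} adapted the method to
star-shaped obstacles, and Metcalfe and Sogge \cite{MS} obtained almost global
existence from energy methods alone. In \cite{KSS04,MS}, the errors that the
vector fields create near the obstacle are controlled by local energy
estimates. Such estimates are much weaker in the plane; see \cite{HM}. For
planar obstacles, Kubo \cite{Ku} treated cubic nonlinearities, and null
conditions were studied by Hou, Yin and Yuan \cite{HYY} and by Hou and Yin
\cite{HY}.

Two papers are closest to this one. Lai, Ren and Xu \cite{LRX} proved that
\eqref{eq} can be solved up to the time $T_\e$ given by
\begin{equation}\label{lrx}
\e^2T_\e\ln^3T_\e=A .
\end{equation}
They use a variable-coefficient Morawetz estimate for high derivatives of $u$,
a second such estimate with a ghost weight, and two weighted product
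estimates. Ding, Hou and Yin \cite{DHY} then reached the order $\e^{-2}$, with
an explicit constant and also for the Neumann condition. Their theorem is
stated for convex obstacles and $B=0$. Its proof uses the Friedlander radiation
field, an approximate solution, local energy decay and a series of weighted
pointwise estimates.

The proof below works with three quantities:
\[
\sum_{|a|\leq10}\|\partial\partial^au\|,\qquad
\|\partial Su\|+\|\partial\Omega u\|,\qquad
\|(t-r)^{1/2}\partial u\|+t^{-1/2}\|u\| .
\]
The \textbf{first} observation is that the second quantity can be estimated
directly. Neither $Su$ nor $\Omega u$ vanishes on $\partial\K$. However, the
\emph{sum} of their boundary fluxes is a nonnegative term, plus a time
derivative, plus a cubic error (Lemma \ref{lem:G}). So no local energy estimate
is needed. The \textbf{second} is that, once $\partial Su$ is under control,
the source term in Morawetz's identity is bounded by the Cauchy--Schwarz
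inequality along rays (Lemma \ref{lem:tri}). This replaces the ghost weight and
costs no logarithm. The \textbf{third} is that $S$, $\Omega$ and the Morawetz
multiplier never have to be combined with higher derivatives, because
interpolation with the first quantity already gives the decay $t^{-1/2}$
(Lemma \ref{lem:D}).

Several ingredients are borrowed. The multiplier $S+\frac12$ is due to Morawetz
\cite{Mo61}. From \cite{LRX} we take its use for decay inside the cone, and the
idea of applying $\Omega$ only once and trading angular for ordinary
derivatives. The good sign of the leading boundary term for $Su$ was found by
Keel, Smith and Sogge \cite{KSS04}. Lemma \ref{lem:KS} is an inequality of
Klainerman and Sideris \cite{KS}. Lemma \ref{lem:ang} is a variant of the trace
inequalities with angular regularity (see \cite{FW}), and Lemma \ref{lem:tri}
is a relative of Lindblad's Hardy inequality \cite{Li}. We are not aware of an
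earlier use of the cancellation in Lemma \ref{lem:G}.

For small $\e$, the equation determines each $\partial_t^ju(t_0,\cdot)$ from
the data. The data are called compatible to infinite order if these functions
vanish on $\partial\K$ for all $j\geq0$.

\begin{thm}\label{main}
Let $\K$ and $Q$ be as above, let $k\geq9$, and let $R\geq1$ satisfy
$\K\subset\{r<R\}$. There are constants $A,\e_0>0$, depending only on $\K$, $Q$
and $R$, with the following property. Let $0<\e<\e_0$, and let
$f,g\in C^\infty(\overline\X)$ vanish for $r\geq R$ and satisfy
\[
\|\nabla f\|_{H^{k+1}}+\|g\|_{H^{k+1}}\leq1 .
\]
If the data in \eqref{eq} are compatible to infinite order, then \eqref{eq} has
a unique solution $u\in C^\infty([t_0,t_0+A\e^{-2}]\times\overline\X)$.
\end{thm}

\begin{rem}
For small $\e$, the time in \eqref{lrx} satisfies $T_\e\leq A\e^{-2}$. Hence
Theorem \ref{main} contains \cite[Theorem 1.1]{LRX}. The order $\e^{-2}$ cannot
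be improved in general: apply \cite[Theorem 1.2]{DHY} to
$\Box u=u_t\Delta u$ outside a disc.
\end{rem}

\begin{rem}
Translating in time, we assume from now on that $t_0=4R$. We fix $N=10$; only
the case $k+1=N$ of the hypothesis is used. Constants $C$ depend only on $\K$,
$Q$ and $R$.
\end{rem}

Section 2 collects the local theory and some inequalities at fixed time.
Section 3 estimates the three quantities above. Section 4 derives the decay and
completes the proof.

\section{Preliminary}

We quote the standard local existence and continuation theorem; see \cite{ST}
and \cite[\S9]{KSS02}. (The latter is written in three dimensions, but its
energy argument applies equally in two.)

\begin{lem}[Local theory]\label{lem:loc}
There is $\delta_0>0$ such that the following holds for data as in Theorem
\ref{main} and small $\e$. Problem \eqref{eq} has a unique smooth solution on a
maximal interval $[t_0,T^*)$. It vanishes for $r\geq t-t_0+R$. If $T^*<\infty$,
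then
\[
\sup_{t<T^*}\sum_{|a|\leq N}\|\partial\partial^au(t)\|>\delta_0 .
\]
\end{lem}

We measure decay in the norm
\[
\|\phi\|_{\ray}=\sup_{|\omega|=1}
\Big(\int_{\rho(\omega)}^\infty|\phi(r\omega)|^2\,dr\Big)^{1/2}.
\]
Note that the measure is $dr$, not $r\,dr$. The next lemma lists textbook
inequalities.

\begin{lem}\label{lem:std}
Let $\phi\in C^\infty(\overline\X)$ have bounded support. Then
\begin{gather}
\|\phi\|_{L^\infty}\leq\|\phi\|_\ray+\|\nabla\phi\|_\ray,\qquad
\|\phi\|_\ray\leq C\|\phi\|_{H^1},\label{trace}\\
\|\phi\|_{H^2}^2\leq C\|\phi\|\,\|\phi\|_{H^4}.\label{interp}
\end{gather}
If also $\phi|_{\partial\K}=0$, then for $0\leq m\leq N-1$,
\begin{equation}\label{ell}
\|\nabla\phi\|_{H^{m+1}}\leq C\big(\|\nabla\phi\|+\|\Delta\phi\|_{H^m}\big).
\end{equation}
Finally, if $\Sigma=(s,s+1)\times\X$ and $U\in L^\infty(\Sigma)\cap
H^{N-1}(\Sigma)$ is vector-valued, then
\begin{equation}\label{moser}
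\sum_{|a|+|b|\leq N-1}\big\||\partial^aU||\partial^bU|\big\|_{L^2(\Sigma)}
\leq C\|U\|_{L^\infty(\Sigma)}\|U\|_{H^{N-1}(\Sigma)} .
\end{equation}
\end{lem}

\begin{proof}
The first inequality follows from $|\phi|^2\leq2\int|\phi||\phi_r|\,dr$.
Stein's extension operators for the Lipschitz domains $\X$ and $\Sigma$ are
bounded on $L^\infty$ and on every $H^m$ \cite[Chapter VI]{St}. They reduce the
second inequality in \eqref{trace} to the trace theorem for a line in $\R^2$,
\eqref{interp} to Plancherel's theorem, and \eqref{moser} to Moser's product
inequality in $\R^3$ \cite[Chapter 13, \S3]{Ta}.

For \eqref{ell}, fix a cutoff $\eta$ equal to $1$ on $\{r\leq R\}$ and
supported in $\{r<2R\}$. Boundary regularity for $\eta\phi$ and Plancherel's
theorem for $(1-\eta)\phi$ give
\[
\|\nabla^2\phi\|_{H^m}\leq C\|\Delta\phi\|_{H^m}
+C\|\phi\|_{H^{m+1}(\X\cap\{r<2R\})}.
\]
The last term is at most $C\|\nabla\phi\|_{H^m}$ by Poincar\'e's inequality.
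Now induct on $m$.
\end{proof}

\begin{lem}\label{lem:ang}
If $\phi\in C_c^\infty(\R^2)$ vanishes for $r\leq L$, where $L>0$, then
\[
\sum_{|a|\leq2}\|\nabla^a\phi\|_\ray
\leq CL^{-1/2}\big(\|\phi\|_{H^5(\R^2)}+\|\Omega\phi\|_{L^2(\R^2)}\big).
\]
\end{lem}

\begin{proof}
In this proof norms are taken over $\R^2$. Let
$J=\|\phi\|_{H^5}+\|\Omega\phi\|$. For a Schwartz function $\psi$, the function
$\omega\mapsto\int_0^\infty|\psi(r\omega)|^2r\,dr$ on the circle has integral
$\|\psi\|^2$ and total variation at most $2\|\psi\|\|\Omega\psi\|$. Therefore
\begin{equation}\label{circle}
\sup_\omega\int_0^\infty|\psi(r\omega)|^2r\,dr
\leq\|\psi\|\big(\|\psi\|+2\|\Omega\psi\|\big).
\end{equation}
Let $\phi=\sum_{\lambda=1,2,4,\dots}\phi_\lambda$ be a Littlewood--Paley
decomposition by radial multipliers. These commute with $\Omega$, and
$[\Omega,\nabla^a]$ is a constant-coefficient operator of order $|a|$. So for
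$|a|\leq2$ and $\psi=\nabla^a\phi_\lambda$ we have $\|\psi\|\leq C\lambda^{-3}J$
and $\|\Omega\psi\|\leq C\lambda^2J$. The right side of \eqref{circle} is then
at most $C\lambda^{-1}J^2$. Taking square roots and summing over $\lambda$, we
get
\[
\sup_\omega\int_0^\infty|\nabla^a\phi(r\omega)|^2r\,dr\leq CJ^2 .
\]
It remains to use $r\geq L$ on the support of $\phi$.
\end{proof}

\begin{lem}\label{lem:tri}
If $v\in C^1(\overline\X)$ and $\phi,\psi\in C(\overline\X)$ vanish for
$r\geq t$, then
\[
\int_\X|v\phi\psi|\,dx\leq\|\nabla v\|\,\|(t-r)^{1/2}\phi\|\,\|\psi\|_\ray .
\]
\end{lem}

\begin{proof}
Let $V(\omega)^2=\int_{\rho(\omega)}^t|v_r(r\omega)|^2r\,dr$. Integrating $v_r$
from $r$ to $t$ gives
\[
|v(r\omega)|\leq\Big(\ln\frac tr\Big)^{1/2}V(\omega)
\leq\Big(\frac{t-r}r\Big)^{1/2}V(\omega).
\]
Hence, on each ray,
\[
\int_{\rho(\omega)}^t|v\phi\psi|\,r\,dr\leq V(\omega)
\Big(\int_{\rho(\omega)}^t(t-r)|\phi|^2r\,dr\Big)^{1/2}\|\psi\|_\ray .
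\]
Integrate in $\omega$ and apply the Cauchy--Schwarz inequality.
\end{proof}

Let $H=\nabla^2u$ denote the spatial Hessian of a smooth function $u(t,x)$. We
shall use twice the formulas
\begin{equation}\label{grad}
\begin{aligned}
\partial_tSu&=tu_{tt}+u_t+x\cdot\nabla u_t,&\qquad
\nabla Su&=t\nabla u_t+\nabla u+Hx,\\
\partial_t\Omega u&=x^\perp\cdot\nabla u_t,&
\nabla\Omega u&=Hx^\perp-(\nabla u)^\perp .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:KS}
For any smooth $u$, at points where $r\leq t$,
\[
(t-r)\big(|\nabla u_t|+|\Delta u|\big)
\leq2|\partial Su|+|\partial\Omega u|+|u_t|+t|\Box u| .
\]
\end{lem}

\begin{proof}
Since $Hx-(Hx^\perp)^\perp=x\Delta u$, formulas \eqref{grad} give
\[
t\nabla u_t+x\Delta u=\nabla Su-(\nabla\Omega u)^\perp,\qquad
t\Delta u+x\cdot\nabla u_t=\partial_tSu-u_t-t\Box u .
\]
The left sides have size at least $t|\nabla u_t|-r|\Delta u|$ and
$t|\Delta u|-r|\nabla u_t|$ respectively. Add the two resulting inequalities.
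\end{proof}

\section{Scaling Morawetz Estimate, Scaling--Rotation Estimate and Energy
Estimates}

Let $u$ be the solution from Lemma \ref{lem:loc} and let $t_0\leq T<T^*$. Note
that $u=0$ for $r\geq t-3R$. Put
\[
F=Q(\partial u,\partial^2u),\qquad U=(\partial u,\partial^2u),\qquad
h^{\alpha\beta}=B^{\alpha\beta}_\gamma\partial_\gamma u ,
\]
so that $|F|\leq C|\partial u||U|$ and $|h|+|\partial h|\leq C|U|$. The three
quantities of the introduction are
\begin{gather*}
E(t)=\sum_{|a|\leq N}\|\partial\partial^au\|,\qquad
G(t)=\|\partial Su\|+\|\partial\Omega u\|,\\
W(t)=\|(t-r)^{1/2}\partial u\|+t^{-1/2}\|u\| .
\end{gather*}
The nonlinear terms will be expressed through
\[
D(t)=\|U\|_{L^\infty}+\|U\|_\ray,\qquad
\N(t)=\sum_{|a|+|b|\leq N-1}\big\||\partial^aU||\partial^bU|\big\| .
\]
Applying $H^2\subset L^\infty$ to the factor with fewer derivatives, we have
\begin{equation}\label{crude}
\|U\|_{L^\infty}\leq CE,\qquad \N\leq CE^2 .
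\end{equation}
For small $\e$ the equation can be solved for $u_{tt}$ at $t=t_0$, and it
expresses the higher time derivatives recursively in terms of the data.
Together with the support condition and Poincar\'e's inequality, this gives
\begin{equation}\label{init}
E(t_0)+G(t_0)+W(t_0)\leq C\e .
\end{equation}
In this section we assume that $E\leq\delta$ on $[t_0,T]$, where $\delta$ is a
small constant, and we let $t\in[t_0,T]$. The constants $C$ do not depend on
$\delta$.

\begin{lem}[Scaling Morawetz estimate]\label{lem:W}
We have
\[
W(t)^2\leq C\e^2+C\int_{t_0}^tD\,(E+G)\,W\,ds .
\]
\end{lem}

\begin{proof}
Let $y=x\cdot\nabla u+\frac12u$, $v=tu_t+y=(S+\frac12)u$ and
$\ell=u_t^2-|\nabla u|^2$. Since $\partial v=(S+\frac32)\partial u$,
\[
v_tu_t-\nabla v\cdot\nabla u=\tfrac12(S+3)\ell
=\tfrac12\partial_t(t\ell)+\tfrac12\dv(x\ell).
\]
This yields Morawetz's identity
\[
v\,\Box u=\partial_tm-\dv\big(v\nabla u+\tfrac12x\ell\big),\qquad
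m=\tfrac t2|\partial u|^2+u_ty .
\]
On $\partial\K$ we have $u=u_t=0$ and $\nabla u=wn$, where $w=n\cdot\nabla u$.
Integrating over $\X$ and using Lemma \ref{lem:tri}, we find
\[
\frac d{dt}\int_\X m\,dx+\frac12\int_{\partial\K}(x\cdot n)w^2\,d\sigma
=\int_\X vF\,dx\leq C\int_\X|v||\partial u||U|\,dx\leq C(E+G)WD .
\]
The boundary term is nonnegative, and $\int m\,dx\leq C\e^2$ at $t_0$. So it
suffices to show that $W^2\leq C\int m\,dx$. We have
$2tm=v^2+t^2|\nabla u|^2-y^2$, and an integration by parts gives
$\|y\|^2=\|x\cdot\nabla u\|^2-\frac34\|u\|^2$. Thus
\[
2\int_\X m\,dx\geq\frac1t\|v\|^2+\|(t-r)^{1/2}\nabla u\|^2+\frac3{4t}\|u\|^2 .
\]
The right side also controls $\|(t-r)^{1/2}u_t\|^2$, because
$|u_t|\leq|\nabla u|+(|v|+|u|)/t$ for $r\leq t$.
\end{proof}

The other two estimates come from the usual energy identity for the operator
$P=\Box-h^{\alpha\beta}\partial_\alpha\partial_\beta$. Write
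$\phi_\alpha=\partial_\alpha\phi$, and define the energy density and the
boundary flux by
\[
e[\phi]=\tfrac12\big((1-h^{00})\phi_t^2+|\nabla\phi|^2+h^{il}\phi_i\phi_l\big),
\qquad
\Phi[\phi]=\phi_t\big(n\cdot\nabla\phi+n_ih^{i\beta}\phi_\beta\big).
\]
For small $\delta$, $e[\phi]$ is comparable to $|\partial\phi|^2$. Integrating
the identity
\[
\phi_tP\phi=\partial_te[\phi]
-\partial_i\big(\phi_t(\phi_i+h^{i\beta}\phi_\beta)\big)
+(\partial_\alpha h^{\alpha\beta})\phi_\beta\phi_t
-\tfrac12(\partial_th^{\alpha\beta})\phi_\alpha\phi_\beta
\]
over $\X$, we obtain, for smooth $\phi$ vanishing for $r\geq t$,
\begin{equation}\label{energy}
\frac d{dt}\int_\X e[\phi]\,dx+\int_{\partial\K}\Phi[\phi]\,d\sigma
\leq\|P\phi\|\,\|\partial\phi\|+CD\|\partial\phi\|^2 .
\end{equation}
No boundary condition on $\phi$ has been assumed.

\begin{lem}[Scaling--rotation estimate]\label{lem:G}
We have
\[
G(t)^2\leq C\e^2+CE(t)^2+C\int_{t_0}^tD\,(E+G)^2\,ds .
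\]
\end{lem}

\begin{proof}
We have $\Box Su=SF+2F$ and $\Box\Omega u=\Omega F$. For
$\Gamma\in\{S,\Omega\}$, the commutator $[\Gamma,\partial_\alpha]$ is a
constant combination of the $\partial_\beta$. The only term of $\Gamma F$ with
third derivatives of $u$ is
$h^{\alpha\beta}\partial_\alpha\partial_\beta\Gamma u$. Hence
\begin{equation}\label{PG}
|P\Gamma u|\leq C|U|\big(|\partial\Gamma u|+|\partial u|\big),
\qquad\text{and so}\qquad \|P\Gamma u\|\leq CD(E+G).
\end{equation}

Next we compute the fluxes. On $\partial\K$, let $w=n\cdot\nabla u$,
$p=x\cdot n\geq0$ and $q=x^\perp\cdot n$. There $u_t=u_{tt}=0$, $\nabla u=wn$
and $\nabla u_t=w_tn$, so \eqref{grad} becomes
\begin{align*}
\partial_tSu&=pw_t,&\nabla Su&=(tw_t+w)n+Hx,\\
\partial_t\Omega u&=qw_t,&\nabla\Omega u&=Hx^\perp-wn^\perp .
\end{align*}
Since $x$ is bounded on $\partial\K$, it follows that
\begin{align*}
\Phi[Su]&=tp\,(1+h^{il}n_in_l)w_t^2+pww_t+pw_t\,x\cdot Hn+O(|U|^3),\\
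\Phi[\Omega u]&=qw_t\,x^\perp\cdot Hn+O(|U|^3),
\end{align*}
with error constants independent of $t$. The first term of $\Phi[Su]$ is
nonnegative for small $\delta$. The two terms containing $H$ combine, because
\[
px+qx^\perp=r^2n .
\]
Their sum is $r^2w_t\,n\cdot Hn$, and the equation determines $n\cdot Hn$.
Indeed, let $\gamma$ parametrize $\partial\K$ by arc length, and define the
curvature $\kappa$ by $\gamma''=-\kappa n$. Differentiating $u(t,\gamma)=0$
twice along the curve gives $\gamma'\cdot H\gamma'=\kappa w$. Also
$\Delta u=-F$ on $\partial\K$. Thus $n\cdot Hn=-\kappa w-F$, and
\begin{equation}\label{flux}
\Phi[Su]+\Phi[\Omega u]\geq
\tfrac12\partial_t\big((p-\kappa r^2)w^2\big)-C|U|^3 .
\end{equation}

Add the inequalities \eqref{energy} for $\phi=Su$ and $\phi=\Omega u$. By
\eqref{crude}, $\int_{\partial\K}|U|^3\,d\sigma\leq CDE^2$. So \eqref{PG} and
\eqref{flux} give
\[
\frac d{dt}\Big(\int_\X\big(e[Su]+e[\Omega u]\big)\,dx
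+\frac12\int_{\partial\K}(p-\kappa r^2)w^2\,d\sigma\Big)\leq CD(E+G)^2 .
\]
The boundary integral here is $O(E^2)$ by \eqref{crude}. Integrate in time and
use \eqref{init}.
\end{proof}

\begin{rem}
The cancellation has a simple explanation, which the proof does not use. Up to
lower order terms, $S^2+\Omega^2=K\partial_t-r^2\Box$, where
$K=(t^2+r^2)\partial_t+2tr\partial_r$. So the sum of the two energies is closely
related to Morawetz's conformal energy \cite{Mo62} of $u_t$, and $u_t$ does
satisfy the Dirichlet condition.
\end{rem}

\begin{lem}[Higher order energy estimate]\label{lem:E}
We have
\[
E(t)^2\leq C\e^2+C\int_{t_0}^t\big(DE^2+\N E\big)\,ds .
\]
\end{lem}

\begin{proof}
Let $0\leq j\leq N$. The function $P\partial_t^ju$ is a linear combination of
terms
\[
\partial_t^i\partial u\;\partial_t^{j-i}\partial u\quad(0\leq i\leq j),\qquad
\partial_t^i\partial u\;\partial_t^{j-i}\partial^2u\quad(1\leq i\leq j).
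\]
Each is a product of components of $\partial^aU$ and $\partial^bU$ with
$|a|+|b|\leq N-1$, so $\|P\partial_t^ju\|\leq C\N$. Also
$\Phi[\partial_t^ju]=0$ by the boundary condition. Therefore \eqref{energy} and
\eqref{init} give the stated bound for
$\sum_{j\leq N}\|\partial\partial_t^ju\|^2$.

Put $E_j=\|\partial\partial_t^ju\|_{H^{N-j}}$. For $j<N$, apply \eqref{ell} to
$\partial_t^ju$, whose Laplacian is $\partial_t^{j+2}u-\partial_t^jF$. This
gives
\[
E_j\leq C\big(\|\partial\partial_t^ju\|+E_{j+1}+\N\big).
\]
By downward induction on $j$ and \eqref{crude},
$E\leq C\sum_{j\leq N}\|\partial\partial_t^ju\|+CE^2$. The last term is
absorbed when $\delta$ is small.
\end{proof}

\section{The Proof of Theorem \ref{main}}

For $t_0\leq T<T^*$, define
\[
M(T)=\sup_{t_0\leq t\leq T}\big(E(t)+G(t)+W(t)\big).
\]
Theorem \ref{main} will follow from an a priori bound for this functional.

\begin{thm}\label{apriori}
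There are constants $\delta,C_0>0$ such that, for small $\e$ and
$t_0\leq T<T^*$,
\[
T^{1/2}M(T)\leq\delta\quad\Longrightarrow\quad M(T)\leq C_0\e .
\]
\end{thm}

In the next two subsections we write $M=M(T)$ and assume $T^{1/2}M\leq\delta$.
In particular $E\leq\delta$, so Section 3 applies.

\subsection{Estimate of $D$}

\begin{lem}\label{lem:D}
If $\delta$ is small, then $D(t)\leq Ct^{-1/2}M$ for $t_0\leq t\leq T$.
\end{lem}

\begin{proof}
Fix $t$ and put $Y=M+t\|F(t)\|$. We first show that
\begin{equation}\label{claim}
\sum_{|a|\leq2}\|\nabla^a\partial u\|_\ray\leq Ct^{-1/2}Y .
\end{equation}
Let $\chi(x)=\chi_0(r/t)$, where $\chi_0$ is smooth, equal to $1$ on
$[0,\frac14]$ and equal to $0$ on $[\frac12,\infty)$. Then $\chi=1$ near $\K$
and $|\nabla^a\chi|\leq C_at^{-|a|}$. We split
$\partial u=(1-\chi)\partial u+\chi\partial u$.

\emph{Near the cone.} The components $\phi$ of $(1-\chi)\partial u$ vanish for
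$r\leq t/4$ and satisfy $\|\phi\|_{H^5}+\|\Omega\phi\|\leq C(E+G)$. By Lemma
\ref{lem:ang}, they contribute at most $Ct^{-1/2}M$ to \eqref{claim}.

\emph{Inside the cone.} By \eqref{trace}, it suffices to prove
$\|\chi\partial u\|_{H^3}\leq Ct^{-1/2}Y$. We have $\|u\|\leq t^{1/2}M$, and
$t-r\geq t/2$ on the support of $\chi$. The bounds on $W$ and $E$ therefore
give
\begin{equation}\label{low}
\|\chi u_t\|+\|\nabla(\chi u)\|+\|u\nabla\chi\|_{H^3}\leq Ct^{-1/2}M .
\end{equation}
Consider the pair
\[
\psi=\big(\nabla(\chi u_t),\ \Delta(\chi u)\big)
=\chi\,(\nabla u_t,\ \Delta u)
+\big(u_t\nabla\chi,\ 2\nabla\chi\cdot\nabla u+u\Delta\chi\big).
\]
The first summand has $L^2$ norm at most $Ct^{-1}Y$ by Lemma \ref{lem:KS}. The
second has $L^2$ norm at most $Ct^{-1}E+Ct^{-2}\|u\|\leq Ct^{-1}M$. Moreover,
$\|\psi\|_{H^4}\leq CE+Ct^{-2}\|u\|\leq CM$. Hence \eqref{interp} gives
\[
\|\psi\|_{H^2}\leq Ct^{-1/2}Y .
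\]
Applying \eqref{ell} to $\chi u$ and using \eqref{low}, we conclude that
\begin{align*}
\|\chi\partial u\|_{H^3}
&\leq C\big(\|\chi u_t\|_{H^3}+\|\nabla(\chi u)\|_{H^3}
+\|u\nabla\chi\|_{H^3}\big)\\
&\leq Ct^{-1/2}M+C\|\psi\|_{H^2}\leq Ct^{-1/2}Y .
\end{align*}
This proves \eqref{claim}.

Since $|u_{tt}|\leq|\Delta u|+C\delta|U|$, we have
$|U|\leq C(|\partial u|+|\nabla\partial u|)$ pointwise. So \eqref{claim} and the
first inequality in \eqref{trace} give $D\leq Ct^{-1/2}Y$. Finally
$\|F\|\leq CDE$, and therefore
\[
D\leq Ct^{-1/2}M+Ct^{1/2}MD\leq Ct^{-1/2}M+C\delta D .
\]
The last term is absorbed when $\delta$ is small.
\end{proof}

\subsection{Estimate of $M$}

\begin{proof}[Proof of Theorem \ref{apriori}]
We claim that
\begin{equation}\label{int}
\int_{t_0}^TD\,ds\leq CT^{1/2}M,\qquad\int_{t_0}^T\N\,ds\leq CT^{1/2}M^2 .
\end{equation}
The first bound follows from Lemma \ref{lem:D}. If $T\leq t_0+1$, the second
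follows from \eqref{crude}. Otherwise, cover $[t_0,T]$ by $[T-1,T]$ and those
intervals $[t_0+j,t_0+j+1]$, $j=0,1,\dots$, that it contains. For each of these
intervals $[s,s+1]$, inequality \eqref{moser} and Lemma \ref{lem:D} give
\[
\int_s^{s+1}\N\,d\tau\leq C\sup_{[s,s+1]}D\,\sup_{[s,s+1]}E\leq Cs^{-1/2}M^2 .
\]
Summing these bounds proves \eqref{int}.

Insert \eqref{int} into Lemmas \ref{lem:W}, \ref{lem:G} and \ref{lem:E}, using
the last of these for the term $E(t)^2$ in Lemma \ref{lem:G}. We obtain
\[
M^2\leq C\e^2+CT^{1/2}M^3\leq C\e^2+C\delta M^2 .
\]
For small $\delta$ this gives $M\leq C_0\e$.
\end{proof}

\subsection{The continuity argument}

By \eqref{init}, we may enlarge $C_0$ so that $M(t_0)\leq C_0\e$. Set
$A=\delta^2/(8C_0^2)$. Take $\e_0$ small enough for the preceding results, and
such that $t_0\leq A\e_0^{-2}$ and $C_0\e_0\leq\delta_0$.

Let $T<T^*$ and $t_0\leq T\leq t_0+A\e^{-2}$. If $M(T)\leq2C_0\e$, then
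\[
T^{1/2}M(T)\leq2C_0(2A)^{1/2}=\delta ,
\]
and Theorem \ref{apriori} improves the bound to $M(T)\leq C_0\e$. Since $M$ is
continuous, it follows that $M(T)\leq C_0\e\leq\delta_0$ for all such $T$. By
Lemma \ref{lem:loc}, $T^*>t_0+A\e^{-2}$. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{DHY} B. Ding, F. Hou and H. Yin, \emph{The sharp lifespan of small data
smooth solutions to 2-D quadratic quasilinear wave equations in exterior
domains}, arXiv:2606.13996.

\bibitem{FW} D. Fang and C. Wang, \emph{Weighted Strichartz estimates with
angular regularity and their applications}, Forum Math. 23 (2011), 181--205.

\bibitem{HM} K. Hepditch and J. Metcalfe, \emph{A local energy estimate for
2-dimensional Dirichlet wave equations}, Involve 16 (2023).

\bibitem{Ho} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential
Equations}, Springer, 1997.

\bibitem{HY} F. Hou and H. Yin, \emph{Almost global solutions of 2-D quadratic
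quasilinear wave equations in exterior domains without the second null
condition}, arXiv:2611.01471.

\bibitem{HYY} F. Hou, H. Yin and M. Yuan, \emph{Global smooth solutions of 2-D
quadratic quasilinear wave equations with null conditions in exterior domains},
arXiv:2411.06984.

\bibitem{KSS02} M. Keel, H. F. Smith and C. D. Sogge, \emph{Global existence for
a quasilinear wave equation outside of star-shaped domains}, J. Funct. Anal. 189
(2002), 155--226.

\bibitem{KSS04} M. Keel, H. F. Smith and C. D. Sogge, \emph{Almost global
existence for quasilinear wave equations in three space dimensions}, J. Amer.
Math. Soc. 17 (2004), 109--153.

\bibitem{Kl} S. Klainerman, \emph{Uniform decay estimates and the Lorentz
invariance of the classical wave equation}, Comm. Pure Appl. Math. 38 (1985),
321--332.

\bibitem{KS} S. Klainerman and T. C. Sideris, \emph{On almost global existence
for nonrelativistic wave equations in 3D}, Comm. Pure Appl. Math. 49 (1996),
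307--321.

\bibitem{Ku} H. Kubo, \emph{Almost global existence for nonlinear wave equations
in an exterior domain in two space dimensions}, arXiv:1204.3725.

\bibitem{LRX} N.-A. Lai, C. Ren and W. Xu, \emph{Long-time existence of
quasilinear wave equations exterior to star-shaped obstacle in 2D},
arXiv:2507.06897.

\bibitem{Li} H. Lindblad, \emph{On the lifespan of solutions of nonlinear wave
equations with small initial data}, Comm. Pure Appl. Math. 43 (1990), 445--472.

\bibitem{MS} J. Metcalfe and C. D. Sogge, \emph{Long-time existence of
quasilinear wave equations exterior to star-shaped obstacles via energy
methods}, SIAM J. Math. Anal. 38 (2006), 188--209.

\bibitem{Mo61} C. S. Morawetz, \emph{The decay of solutions of the exterior
initial-boundary value problem for the wave equation}, Comm. Pure Appl. Math. 14
(1961), 561--568.

\bibitem{Mo62} C. S. Morawetz, \emph{The limiting amplitude principle}, Comm.
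Pure Appl. Math. 15 (1962), 349--361.

\bibitem{ST} Y. Shibata and Y. Tsutsumi, \emph{Local existence of solution for
the initial boundary value problem of fully nonlinear wave equation}, Nonlinear
Anal. 11 (1987), 335--365.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear
Equations}, Springer, 1996.

\end{thebibliography}

\end{document}
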